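\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\I}{\mathcal{I}}

\title[]{Sharp Bounds on Separable Effects without Independent Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Separable effects describe how a treatment acts on an event of interest outside of, and through, a competing event. In a randomized trial they are identified under dismissible component conditions, provided that censoring is independent, positivity holds, and the conditions hold on the time scale of the data. Here we remove these three provisos. We find the exact identified set when the hazards of censored individuals lie in given brackets, which may range from independent censoring to no assumption. In suitable coordinates the set is convex. The sharp bounds on a counterfactual risk are the values of two conic programs, which are solved by a threshold rule; the usual worst-case imputation does not give a valid bound. When neither the censoring nor the time scale is restricted, both sharp bounds on the separable direct effect are values of convex programs. With time-varying covariates the set remains convex, but exact bounds are NP-hard to compute, and we give a polynomial approximation scheme.
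\end{abstract}

\maketitle

\section{Introduction}
Censoring is informative when those who are lost to follow-up differ in prognosis from those who remain. For example, consider a stylized two-year trial in prostate cancer with 1000 individuals per arm, in which all recorded deaths occur in the second year. In the placebo arm nobody is lost, 500 die of other causes and 400 die of prostate cancer. In the treatment arm 320 are lost at the outset, 640 die of other causes and 40 survive. Whatever happened to the 320, the risk of prostate cancer death is at most $0.32$ under treatment, against $0.40$ under placebo. The total effect is protective, but perhaps only because treatment increases mortality from other causes.

Stensrud et al.\ \cite{S1}, building on \cite{RR,Did}, introduced separable effects to settle such questions. They consider a modified treatment that acts like the treatment on the event of interest and like placebo on the competing event, and they identify the risk under it by a g-formula. The formula was later extended to time-varying covariates \cite{S2} and to continuous time \cite{MS}. All these results assume independent censoring.

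One way to examine this assumption is worst-case imputation. In our trial, the g-formula gives a risk of $0.32$ under the modified treatment if all 320 died of prostate cancer in the first year, and $0.44$ if all did so in the second. Neither number is an upper bound. If 200 died in the first year and 120 in the second, the risk is $0.50$. The formula is a product of hazards from two arms, and an imputed event also changes the denominators of later hazards.

A second approach is to use bounds and sensitivity analyses for dependent censoring \cite{Pet,SlR,ScR,Rot,Wang}. These target survival probabilities and means, which are linear in the distribution of the uncensored data. The g-formula is not. In mediation analysis, Huber and Laff\'ers \cite{HL} give bounds under attrition of a single outcome, which need not be sharp for indirect effects, and Ple\v{c}ko \cite{Ple} gives a sensitivity analysis under an assumed copula. Existing bounds for separable effects address other problems: unmeasured confounding of binary mediators \cite{Bre}, and confounders affected by both treatment components \cite{LB}.

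Here we determine exactly what the data say about separable effects without independent censoring or positivity. The identification formula of \cite{S1} is the case in which our identified set is a single point. We also remove the requirement that the dismissible component conditions hold on the recorded time scale. As noted in \cite{S1}, this requirement does not follow from their holding on a finer scale.

Section \ref{sec:data} describes the data and Section \ref{sec:def} recalls the estimands. Section \ref{sec:id} gives the identified set and sharp bounds on risks. Section \ref{sec:scale} treats an unknown time scale, and Section \ref{sec:tv} treats time-varying covariates and general contrasts. Section \ref{sec:ex} works out two examples, and Section \ref{sec:disc} discusses what remains open. Proofs are in the appendices.

\section{Observed data structure}
\label{sec:data}
A treatment $A\in\{0,1\}$ is randomized, possibly within levels of a baseline covariate $L$ with finitely many values, and both arms occur at each level. In each interval $k=1,\dots,K$, the indicators $C_k$, $D_k$ and $Y_k$ of censoring, the competing event and the event of interest are realized in this order. Observation stops at the first of the three. The horizon $K$ may be any time of interest.

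Throughout, probabilities are conditional on $L=l$. None of our conditions links different strata, so sharp marginal bounds are obtained by averaging the conditional bounds over $L$.

In arm $a$, let $d_k$ and $y_k$ be the probabilities of observing the competing event and the event of interest in interval $k$. Let $r_k$ be the probability of being uncensored and event-free through $k$, with $r_0=1$, and let $c=1-r_K-\sum_k(d_k+y_k)$ be the probability of censoring. We add a superscript $a$ when the arm matters.

We call $D_1,Y_1,\dots,D_K,Y_K$ \emph{steps} and number them $j=1,\dots,2K$. Let $n_j$ be the probability of being observed at risk at step $j$, and $e_j$ that of an observed event there:
\[
(e_j,n_j)=(d_k,\,d_k+y_k+r_k)\ \text{ at } D_k,\qquad (e_j,n_j)=(y_k,\,y_k+r_k)\ \text{ at } Y_k .
\]

\section{Definition of separable effects}
\label{sec:def}
As in \cite{S1}, treatment has binary components $A_Y$ and $A_D$, and setting both to $a$ is the same as setting $A=a$. Superscripts $a_Y,a_D$ denote counterfactuals under an intervention that sets the components and prevents censoring. The components are \emph{isolated}: for an individual who reaches step $Y_k$ event-free under both values of $a_D$, the value of $Y_k$ does not depend on $a_D$, and likewise for $D_k$ and $a_Y$. Write
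\[
\Psi^{a_Y,a_D}=\Pr(Y_K^{a_Y,a_D}=1).
\]
For $a_Y\ne a_D$, the separable direct and indirect effects are, up to sign,
\[
\Psi^{a_Y,a_D}-\Psi^{a_D,a_D}\qquad\text{and}\qquad\Psi^{a_Y,a_D}-\Psi^{a_Y,a_Y}.
\]
Under informative censoring neither term of a contrast is identified, and both depend on the fate of the same censored individuals. Subtracting separate bounds is therefore not sharp in general.

\section{Partial identification of separable effects}
\label{sec:id}

\subsection{Identifiability conditions}
We retain three conditions from \cite{S1}. The first is exchangeability: the counterfactual history under each $a$ is independent of $A$ given $L$. The second is consistency: in arm $a$ the observed history equals that history up to censoring. The third is the pair of dismissible component conditions.

\subsection*{Dismissible component conditions}
Under $(a_Y,a_D)$, the hazard of $Y_k$ does not depend on $a_D$ and the hazard of $D_k$ does not depend on $a_Y$, whenever the hazards being compared are defined.

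\medskip
Denote these hazards by $\lambda^{a_Y}_{Y,k}$ and $\lambda^{a_D}_{D,k}$, with arbitrary values in $[0,1]$ if they are never defined. Define the \emph{net curves}
\[
x^a_k=\prod_{i\le k}(1-\lambda^a_{Y,i}),\qquad z^a_k=\prod_{i\le k}(1-\lambda^a_{D,i}).
\]
They determine the counterfactual distributions under all four interventions. In particular $\Psi^{a_Y,a_D}=\psi(x^{a_Y},z^{a_D})$, where, with $x_0=z_0=1$ and $z_{K+1}=0$,
\begin{equation}\label{eq:psi}
\psi(x,z)=\sum_{k=1}^K z_k(x_{k-1}-x_k)=1-\sum_{k=0}^K(z_k-z_{k+1})x_k .
\end{equation}
Thus $\psi$ is nondecreasing in $z$ and nonincreasing in $x$.

We assume no positivity during follow-up. We replace independent censoring by the following condition, which is in the spirit of Slud and Rubinstein \cite{SlR}.

\subsection*{Bracket condition}
Consider those in arm $a$ who were censored before step $j$ and who, without censoring, would be event-free before step $j$. Their counterfactual hazard at step $j$ lies in a given interval $[\alpha_j,\beta_j]\subseteq[0,1]$. The interval contains the observed hazard $e_j/n_j$ if $n_j>0$, and equals $[0,1]$ if $n_j=0$.

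\medskip
Brackets may differ between arms and strata. The \emph{unrestricted} brackets $[0,1]$ assume nothing. Independent censoring with positivity implies the condition with $\alpha_j=\beta_j=e_j/n_j$.

A causal model is \emph{compatible} if it satisfies all the above conditions and reproduces the observed distribution. The \emph{identified set} of a quantity is its set of values over compatible models.

\subsection{The identified set}
For each step, let $w_j^-$ and $w_j^+$ be the values of its own net curve before and after the step, and let $w_j'$ be the value of the other curve:
\[
(w_j^-,w_j^+,w_j')=(z_{k-1},z_k,x_{k-1})\ \text{ at } D_k,\qquad
(w_j^-,w_j^+,w_j')=(x_{k-1},x_k,z_k)\ \text{ at } Y_k .
\]
Let $\I_a$ be the set of pairs $(x,z)$ of nonnegative, nonincreasing sequences starting at 1 such that, at every step and with the data of arm $a$,
\begin{equation}\label{eq:cone}
\begin{aligned}
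w_j'\,\{(1-\alpha_j)w_j^--w_j^+\}&\ \ge\ e_j-\alpha_jn_j,\\
w_j'\,\{w_j^+-(1-\beta_j)w_j^-\}&\ \ge\ \beta_jn_j-e_j .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:set}
The identified set of $\big((x^0,z^0),(x^1,z^1)\big)$ is $\I_0\times\I_1$. Each $\I_a$ is nonempty, compact and convex, and is described by $O(K)$ linear and second-order cone constraints.
\end{theorem}

The proof is in Appendix \ref{app:set}. If $\alpha_j=\beta_j=e_j/n_j$ at all steps, then \eqref{eq:cone} forces each hazard to equal the observed one, and \eqref{eq:psi} is the identification formula of \cite{S1}.

\subsection{Bounding formula}
Let $R_j$ be the counterfactual probability in arm $a$ of being event-free after step $j$, with $R_0=1$. Then \eqref{eq:cone} says that $R_j\in I_j(R_{j-1})$, where
\begin{equation}\label{eq:I}
I_j(R)=\big[(1-\beta_j)R+\beta_jn_j-e_j,\ \ (1-\alpha_j)R-e_j+\alpha_jn_j\big].
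\end{equation}
Let $R^+$ be the sequence that always takes the upper endpoint, so that censored individuals have the lowest permitted hazards. Let $(x^{a,+},z^{a,+})$ be the net curves with hazards $\alpha_j+(e_j-\alpha_jn_j)/R^+_{j-1}$, where $0/0=0$.

\begin{theorem}\label{thm:risk}
For $a_Y\neq a_D$, the identified set of $\Psi^{a_Y,a_D}$ is the interval
\begin{equation}\label{eq:bounds}
\Big[\ \min_{(x,z)\in\I_{a_D}}\psi(x^{a_Y,+},z),\ \ \max_{(x,z)\in\I_{a_Y}}\psi(x,z^{a_D,+})\ \Big].
\end{equation}
Each endpoint is the value of a second-order cone program. The length of the interval is at most $\max(\eta_0,\eta_1)$, where $\eta_a=c^a/(c^a+r_K^a)$, and $\eta_a=1$ if $r^a_K=0$. This bound on the length is attained.
\end{theorem}

In particular, informative censoring biases the formula of \cite{S1} by at most $\max(\eta_0,\eta_1)$, however many intervals there are.

\subsection{Intuition on the bounds: a threshold rule}
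By \eqref{eq:psi}, each program in \eqref{eq:bounds} amounts to minimizing $\sum_{j=0}^{2K}\mu_jw_j$. Here $\mu_j\ge0$ are known weights and $w_j$ is the value after step $j$ of one net curve: $z$ for the lower bound and $x$ for the upper. Put $\gamma_j=1$ if step $j$ belongs to that curve and $\gamma_j=0$ otherwise. Put $s_0=1$ and $s_j=n_j-e_j$. Starting from $W_{2K}\equiv\mu_{2K}$, define
\begin{equation}\label{eq:W}
W_{j-1}(R)=\mu_{j-1}+\min_{R'\in I_j(R)}(R'/R)^{\gamma_j}W_j(R'),\qquad s_{j-1}\le R\le1 .
\end{equation}

\begin{theorem}\label{thm:threshold}
Suppose $r_K>0$. The minimum is $W_0(1)$, and each $R^{\gamma_j}W_j(R)$ is convex in $\log R$. Let $b_j$ minimize this function on $[s_j,1]$. Then the minimum is attained by taking $R_j$ to be the point of $I_j(R_{j-1})$ closest to $b_j$.
\end{theorem}

Thus the extreme scenario keeps censored individuals at risk up to a threshold and lets the excess fail. An early imputed event receives more weight from the other arm. A late one is counted against a smaller risk set. The threshold balances the two. The argument is that of base-stock policies in inventory theory \cite{BGG}, in the logarithmic coordinates of geometric programming \cite{GP}. Theorems \ref{thm:risk} and \ref{thm:threshold} are proved in Appendix \ref{app:risk}.

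\subsection{An alternative representation}
With unrestricted brackets, \eqref{eq:cone} reduces to
\[
x_{k-1}(z_{k-1}-z_k)\ge d_k,\qquad z_k(x_{k-1}-x_k)\ge y_k,\qquad x_kz_k\ge r_k .
\]
The largest $z$ allowed by the first inequality is $z_k=1-\sum_{i\le k}d_i/x_{i-1}$. Hence a nonnegative, nonincreasing curve $x$ with $x_0=1$ is compatible with the data if and only if
\begin{equation}\label{eq:ipw}
\sum_{i\le k}\frac{d_i}{x_{i-1}}+\max\Big\{\frac{y_k}{x_{k-1}-x_k},\ \frac{r_k}{x_k}\Big\}\le1\qquad\text{for all }k,
\end{equation}
again with $0/0=0$. This is an inverse probability weighted description of the identified set.

\subsection{Separable effects without exchangeability}
\label{sec:obs}
In an observational study, replace probabilities conditional on $A=a$ by probabilities joint with $A=a$, and count individuals with $A\ne a$ as censored before the first step. Theorems \ref{thm:set}--\ref{thm:threshold} then hold for the model that imposes neither exchangeability nor individual-level isolation; see Appendix \ref{app:set}. If isolation is also imposed, the bounds remain valid, but we do not claim that they are sharp.

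\section{Separable effects when the time scale is unknown}
\label{sec:scale}
Now suppose only that isolation and the dismissible component conditions hold on \emph{some} finite subdivision of the intervals, with $D$ preceding $Y$ in each subinterval. The data record only the interval of each event. Treatment is randomized, censoring is unrestricted, and $r_K^a>0$ in both arms.

Given sequences $u,u'$ of observed event probabilities and $t\in[0,\infty)^K$, put $\rho_K=r_K$ and, for $k=K,\dots,1$,
\begin{equation}\label{eq:rho}
g_k=\max\{u_k,\ (\exp(t_k)-1)\rho_k\},\qquad \rho_{k-1}=\max\{r_{k-1},\ \rho_k+g_k+u_k'\}.
\end{equation}
For weights $\mu_k\ge0$ and $\theta\in\{0,1\}$, define
\begin{equation}\label{eq:M}
M_\theta(\mu;u,u',r)=\min_{t:\ \rho_0\le1}\ \sum_{k=1}^K\big\{\mu_k\exp(-t_1-\dots-t_k)+\theta g_k\big\}.
\end{equation}
Fix $a_Y\ne a_D$. Let $T_k^a=1-\sum_{i\le k}(y_i^a+d_i^a)$ and
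\[
\hat x_k=\prod_{i\le k}\big(1-y_i^{a_Y}/T_{i-1}^{a_Y}\big),\qquad
\hat z_k=\prod_{i\le k}\big(1-d_i^{a_D}/T_{i-1}^{a_D}\big).
\]
Take $f_k=\hat x_{k-1}-\hat x_k$. Take $\mu_k=\hat z_{k-1}-\hat z_k$ for $k<K$, and $\mu_K=\hat z_{K-1}$. Finally put
\[
M_\theta^D=M_\theta(f;d^{a_D},y^{a_D},r^{a_D}),\qquad M_\theta^Y=M_\theta(\mu;y^{a_Y},d^{a_Y},r^{a_Y}).
\]

\begin{theorem}\label{thm:scale}
Problem \eqref{eq:M} is a convex minimization problem. In the model of this section:
\begin{enumerate}
\item[(a)] The identified set of $\Psi^{a_Y,a_D}$ is $[M_0^D,\ 1-M_0^Y]$.
\item[(b)] The identified set of the direct contrast $\Psi^{a_Y,a_D}-\Psi^{a_D,a_D}$ is
\[
\Big[M_1^D+r_K^{a_D}-1,\ \ 1-M_0^Y-\sum_ky_k^{a_D}\Big].
\]
\item[(c)] The identified set of the indirect contrast $\Psi^{a_Y,a_D}-\Psi^{a_Y,a_Y}$ is a closed interval with upper endpoint $1-M_1^Y$. Its lower endpoint is given by Theorem \ref{thm:dp} below, applied to $6K$ steps.
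\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:scale}. It shows that three subintervals suffice to attain every value. Related bounds for a single net curve with tied events appear in \cite{Ple}.

\section{Time-varying covariates and general contrasts}
\label{sec:tv}
We return to the recorded time scale and consider the generalized setting of \cite{S2}. A covariate $L_k$ is measured after $Y_k$, and each of its parts belongs to one treatment component. We take these parts to be finite-valued and code them by binary steps. The dismissible component conditions say that the distribution at each step, given the history, depends only on the component to which the step belongs.

Histories $v$ form a binary tree, with children $v0$ and $v1$, whose branches end at an event or at the horizon. Let $n(v)$ be the probability of observing history $v$ and the next step, and $e(v)$ the probability of observing $v1$. Brackets $[\alpha(v),\beta(v)]$ are specified for each history as before.

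Let $x^a(v)$ and $z^a(v)$ be the products of the conditional probabilities along $v$ at the steps of $A_Y$ and of $A_D$, respectively. This is the sequence form of game theory \cite{vS}. Both are nonnegative and equal 1 at the root. At a step of $A_Y$,
\begin{equation}\label{eq:seq}
x(v0)+x(v1)=x(v),\qquad z(v0)=z(v1)=z(v),
\end{equation}
and we put $(w^-,w^+,w')=(x(v),x(v0),z(v))$. At a step of $A_D$ the roles of $x$ and $z$ are exchanged. Under $(a_Y,a_D)$, history $v$ has probability $x^{a_Y}(v)z^{a_D}(v)$.

\begin{theorem}\label{thm:tv}
\leavevmode
\begin{enumerate}
\item[(a)] The identified set is again $\I_0\times\I_1$, where $\I_a$ is the nonempty compact convex set defined by nonnegativity, $x=z=1$ at the root, \eqref{eq:seq} and \eqref{eq:cone} at every history.
\item[(b)] It is NP-hard to decide whether the sharp upper bound on $\Psi^{1,0}$, or on the direct effect $\Psi^{1,0}-\Psi^{0,0}$, is at least $3/14$. This holds with $K=2$, unrestricted brackets and one categorical covariate $L_1$.
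\end{enumerate}
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, no formula that can be evaluated exactly in polynomial time extends \eqref{eq:bounds} to time-varying covariates. The reduction in Appendix \ref{app:hard} uses the hardness of maximizing a sum of S-shaped functions, an idea found in \cite{UB}.

Every bound can nevertheless be approximated. Consider $\Psi^{a_Y,a_D}-\kappa_0\Psi^{0,0}-\kappa_1\Psi^{1,1}$, where $a_Y\neq a_D$ and $(\kappa_0,\kappa_1)$ is $(0,0)$, $(1,0)$ or $(0,1)$. These choices cover the risk and both separable effects. At a terminal history put $V_v(P_0,P_1,Q)=Q-\kappa_0P_0-\kappa_1P_1$ if $v$ ends with the event of interest, and $V_v=0$ otherwise. At other histories put
\begin{multline}\label{eq:dp}
V_v(P_0,P_1,Q)=\max_{h_a\in[\alpha^a(v),\beta^a(v)]}\Big\{V_{v1}(P_0',P_1',Q\lambda)\\
+V_{v0}\big(P_0-P_0',P_1-P_1',Q(1-\lambda)\big)\Big\}.
\end{multline}
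Here $P_a\in[n^a(v),1]$, $Q\in[0,1]$ and $P_a'=e^a(v)+h_a\{P_a-n^a(v)\}$. To define $\lambda$, take $a=a_Y$ at steps of $A_Y$ and $a=a_D$ at steps of $A_D$. Then $\lambda=P_a'/P_a$ if $n^a(v)>0$, and $\lambda=h_a$ otherwise.

\begin{theorem}\label{thm:dp}
For any brackets, with or without time-varying covariates, the identified set of the above quantity is a closed interval. Its upper endpoint is $V_{\mathrm{root}}(1,1,1)$. Its lower endpoint is obtained by replacing $\max$ with $\min$. Both can be computed to within $\varepsilon$ in a number of operations polynomial in $N$, $1/\nu$ and $1/\varepsilon$, where $N$ is the number of histories and $\nu$ is the smallest positive $n^a(v)$, or 1 if there is none.
\end{theorem}

The proof is in Appendix \ref{app:dp}. For empirical frequencies, $1/\nu$ is at most the sample size.

\section{Examples}
\label{sec:ex}
Consider the trial of the Introduction, on the recorded time scale and with no covariates. The placebo arm gives $z^0_1=1$ and $z^0_2=1/2$, so $\Psi^{1,0}=1-(x_1+x_2)/2$. By \eqref{eq:ipw}, the treatment arm requires $x_1\ge0.68$ and
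\[
0.64/x_1+0.04/x_2\le1 .
\]
The Cauchy--Schwarz inequality gives $x_1+x_2\ge(0.8+0.2)^2=1$, with equality at $(x_1,x_2)=(0.8,0.2)$. Hence the identified set of $\Psi^{1,0}$ is $[0,0.5]$, and that of the direct effect is $[-0.40,0.10]$. Imputing immediate deaths gives $-0.08$ and wrongly suggests that the direct effect must be protective.

Next consider the motivating trial of \cite{S1}, which reports only three-year totals: $(y,d)=(0.10,0.15)$ under treatment and $(0.20,0.05)$ under placebo, without censoring. Suppose the dismissible component conditions hold without covariates on some time scale. With $K=1$, Theorem \ref{thm:scale} gives
\[
\frac{y^1r_1^0}{r_1^0+d^0}\ \le\ \Psi^{1,0}\ \le\ \frac{y^1}{y^1+r_1^1},
\]
that is, $0.094\le\Psi^{1,0}\le0.118$ after rounding. The direct effect lies between $-0.106$ and $-0.082$, so it accounts for most of the total effect of $-0.10$, whatever the timing of the deaths.

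\section{Discussion}
\label{sec:disc}
We have determined the identified set of separable effects for every strength of informative censoring that brackets can express. The dismissible component conditions remain essential to our results, so common causes of the two events must still be measured.

For the risk with baseline covariates, the sharp bounds are convex programs. So are both bounds on the direct effect when censoring and the time scale are unrestricted. With time-varying covariates, exact computation is NP-hard.

Between these cases our results are less explicit. We have no convex program for the lower endpoint in Theorem \ref{thm:scale}(c), or in general for contrasts on the recorded time scale. Recursion \eqref{eq:dp} gives their exact values, but we do not know whether they can be computed faster than in Theorem \ref{thm:dp}. We have also left sampling variability aside.

\appendix

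\section{Proof of the identified set}
\label{app:set}
We prove Theorem \ref{thm:tv}(a). Theorem \ref{thm:set} is the case without covariate steps. Fix an arm and put $P(v)=x(v)z(v)$. Since $w'w^-=P(v)$ and $w'w^+=P(v)-P(v1)$, the inequalities \eqref{eq:cone} are equivalent to
\begin{equation}\label{eq:A}
\alpha(v)\{P(v)-n(v)\}\le P(v1)-e(v)\le\beta(v)\{P(v)-n(v)\}.
\end{equation}
If \eqref{eq:A} holds at all histories, then $P(v)\ge n(v)$ at all histories. This is clear at the root. If it holds at $v$, then $P(v1)\ge e(v)\ge n(v1)$ and $P(v0)\ge n(v)-e(v)\ge n(v0)$.

\subsection*{Necessity}
By exchangeability and consistency, $P(v)-n(v)$ is the probability in this arm of having counterfactual history $v$ and being censored before the next step. Likewise, $P(v1)-e(v)$ is the probability of this event together with the value 1 at that step. So \eqref{eq:A} is the bracket condition.

\subsection*{Sufficiency}
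Suppose \eqref{eq:A} holds in both arms. In each arm define
\[
h(v)=\frac{P(v1)-e(v)}{P(v)-n(v)}\in[\alpha(v),\beta(v)],
\]
taking $h(v)=\alpha(v)$ if the denominator is zero. Let individuals follow the observed distribution until censoring, and afterwards take the value 1 at history $v$ with probability $h(v)$. By induction along the tree, the complete history has distribution $P$. This gives a joint distribution of the complete history and the censoring time that reproduces the data and satisfies the bracket condition.

Next put $\lambda^a(v)=1-w^+/w^-$, computed from $(x^a,z^a)$, with $\lambda^a(v)=0$ if $w^-=0$. Given $L$, draw Bernoulli variables $\xi^a(v)$ with means $\lambda^a(v)$, independently of each other and of $A$. Generate the history under $(a_Y,a_D)$ by reading $\xi^{a_Y}(v)$ at steps of $A_Y$ and $\xi^{a_D}(v)$ at steps of $A_D$.

Isolation, exchangeability and the dismissible component conditions hold by construction, and history $v$ has probability $x^{a_Y}(v)z^{a_D}(v)$. For an individual with $A=a$, draw the censoring time given the history under $(a,a)$, using the joint distribution above. The resulting model is compatible.

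\subsection*{Convexity}
The right sides of \eqref{eq:cone} are nonnegative. So both expressions in braces are nonnegative when $w'>0$. When $w'=0$ we have $n(v)\le P(v)=0$. The bracket is then $[0,1]$, and the two expressions are $w^--w^+$ and $w^+$, which are again nonnegative.

Each constraint therefore has the form $p\ge0$, $q\ge0$, $pq\ge\gamma$, with $p,q$ linear in $(x,z)$ and $\gamma\ge0$ constant. This is equivalent to the cone constraint $\|(p-q,2\sqrt\gamma)\|_2\le p+q$. The set is closed and bounded. It is nonempty because we may take $h=\alpha$. \qed

\subsection*{Without exchangeability}
With the conventions of Section \ref{sec:obs}, necessity is unchanged. For sufficiency, draw $A$ first. Generate the history under $a$ from the observed distribution in arm $a$, continued by $h$ after censoring, if $A=a$, and entirely by $h$ if $A\ne a$. It has distribution $x^az^a$. For $a_Y\ne a_D$, draw the history independently from $x^{a_Y}z^{a_D}$. The dismissible component conditions involve only these four marginal distributions, so they hold. \qed

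\section{Proof of the bounding formula}
\label{app:risk}

\subsection*{Proof of Theorem \ref{thm:risk}}
The upper endpoint of $I_j(R)$ is nondecreasing in $R$, so every feasible sequence has $R_j\le R_j^+$. If $R_{j-1}>0$, the hazard at step $j$ satisfies
\[
1-\frac{R_j}{R_{j-1}}\ \ge\ \alpha_j+\frac{e_j-\alpha_jn_j}{R_{j-1}}\ \ge\ \alpha_j+\frac{e_j-\alpha_jn_j}{R^+_{j-1}}.
\]
If $R_{j-1}=0$, then $n_j=e_j=\alpha_j=0$, and the hazard is trivially at least the last expression. Hence $x\le x^{a,+}$ and $z\le z^{a,+}$ on $\I_a$, and $(x^{a,+},z^{a,+})\in\I_a$.

The two arms vary independently by Theorem \ref{thm:set}. The monotonicity of $\psi$ now gives the endpoints in \eqref{eq:bounds}. Each has an affine objective, and all intermediate values occur because $\I_0\times\I_1$ is connected.

For the length, it suffices to consider unrestricted brackets and $r_K^a>0$. Then $x_k^{a,+}z_k^{a,+}\le r_k+c$, so on $\I_a$
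\[
x_kz_k\ge r_k\ge(1-\eta_a)x_k^{a,+}z_k^{a,+}.
\]
Together with the upper bounds just proved, this gives $x\ge(1-\eta_a)x^{a,+}$ and $z\ge(1-\eta_a)z^{a,+}$. Put $\psi^+=\psi(x^{a_Y,+},z^{a_D,+})$. The two forms in \eqref{eq:psi} yield
\[
(1-\eta_{a_D})\psi^+\le\Psi^{a_Y,a_D}\le1-(1-\eta_{a_Y})(1-\psi^+).
\]
The length is at most $\eta_{a_D}\psi^++\eta_{a_Y}(1-\psi^+)\le\max(\eta_0,\eta_1)$.

For equality take $K=1$, with no events or censoring in arm $a_D$, and $y_1=0<r_1$ in arm $a_Y$. Then \eqref{eq:ipw} gives the identified set $[0,\eta_{a_Y}]$. \qed

\subsection*{Proof of Theorem \ref{thm:threshold}}
We have $s_j\ge r_K>0$. For $R\in[s_{j-1},1]$, the interval $I_j(R)$ is nonempty and lies in $[s_j,R]$. Since $w_j=w_{j-1}(R_j/R_{j-1})^{\gamma_j}$, backward induction shows that $W_j(R)$ is the least value of $\sum_{i\ge j}\mu_iw_i/w_j$ given $R_j=R$. Each $W_j$ is continuous, because the endpoints of $I_j$ are.

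The condition $R'\in I_j(R)$ reads
\[
\frac{R'}{R}+\frac{e_j-\alpha_jn_j}{R}\le1-\alpha_j,\qquad
(1-\beta_j)\frac{R}{R'}+\frac{\beta_jn_j-e_j}{R'}\le1 .
\]
All coefficients are nonnegative, so this set is convex in $(\log R,\log R')$.

We claim that $W_j$ is either identically zero, or positive with $\log W_j$ convex in $\log R$. This holds for $j=2K$. If $W_j$ is positive with this property, then $\gamma_j(\log R'-\log R)+\log W_j(R')$ is jointly convex in the logarithms. Partial minimization over a convex set preserves convexity, and adding $\mu_{j-1}\ge0$ preserves log-convexity. If $W_j\equiv0$, then $W_{j-1}$ is constant. This proves the claim.

Therefore $R^{\gamma_j}W_j(R)$ is convex in $\log R$. It is nonincreasing to the left of $b_j$ and nondecreasing to the right, so its minimum over an interval is attained at the point closest to $b_j$. \qed

\section{Proof of the bounds for an unknown time scale}
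\label{app:scale}
A \emph{completion} of an arm is a pair of sequences $y^*\ge y$ and $d^*\ge d$ such that $R_k:=1-\sum_{i\le k}(y_i^*+d_i^*)\ge r_k$. In this appendix $R$ is indexed by intervals. By Appendix \ref{app:set}, completions are exactly the distributions of the interval and type of the event that are consistent with unrestricted censoring. Define
\[
w_k^Y=\prod_{i\le k}\frac{R_i}{R_i+y_i^*},\qquad w_k^D=\prod_{i\le k}\frac{R_i}{R_i+d_i^*}.
\]

\subsection*{Step 1: the meaning of $M_\theta$}
Let $(u,u')$ be $(y,d)$ or $(d,y)$, and let $w$ be $w^Y$ or $w^D$ accordingly. We show that
\begin{equation}\label{eq:Mcomp}
M_\theta(\mu;u,u',r)=\min_{\text{completions}}\sum_k(\mu_kw_k+\theta u_k^*),
\end{equation}
and that some minimizing completion has $R_K=r_K$.

Given a completion, put $t_k=\log(1+u_k^*/R_k)$. Backward induction in \eqref{eq:rho} gives $\rho_k\le R_k$ and $g_k\le u_k^*$. So $t$ is feasible, with objective no larger than that of the completion.

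Conversely, if $t$ is feasible then $\rho_0=1$. Taking $u_k^*=g_k$ and $u_k'^*=\rho_{k-1}-\rho_k-g_k$ gives a completion with $R=\rho$ and $w_k\le\exp(-t_1-\dots-t_k)$. In particular $R_K=r_K$. The set of completions is compact, so both minima are attained.

\subsection*{Step 2: convexity}
For $0\le m\le K$, run \eqref{eq:rho} from $m$ and omit the comparison with $r_{k-1}$. That is, put $\rho_m^m=r_m$, $g_k^m=\max\{u_k,(\exp(t_k)-1)\rho_k^m\}$ and
\[
\rho_{k-1}^m=\rho_k^m+g_k^m+u_k'=\max\{\rho_k^m+u_k,\ \exp(t_k)\rho_k^m\}+u_k' .
\]
Sums, products and maxima preserve log-convexity, so each $\rho_k^m$ is convex in $t$. The update is increasing in $\rho_k^m$, so $\rho_k=\max_{m\ge k}\rho_k^m$. Hence $\rho_0$ is convex, and $g_k^m\le g_k$.

For a partition $0=m_0<\dots<m_p=K$, telescoping gives
\[
\sum_{i=1}^p\ \sum_{m_{i-1}<k\le m_i}g_k^{m_i}=\sum_{i=1}^p\big(\rho_{m_{i-1}}^{m_i}-r_{m_i}\big)-\sum_{k=1}^Ku_k' .
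\]
This is convex in $t$ and at most $\sum_kg_k$. Equality holds when $m_1,\dots,m_p$ are the indices $m\ge1$ with $\rho_m=r_m$. Thus $\sum_kg_k$ is a maximum of convex functions, and \eqref{eq:M} is a convex problem.

\subsection*{Step 3: bounds for fixed completions}
Take any subdivision, and let $x_k,z_k$ be the net curves of one arm at the ends of the recorded intervals. Then $R_k=x_kz_k$, $y_k^*\le z_{k-1}(x_{k-1}-x_k)$ and $d_k^*\le x_{k-1}(z_{k-1}-z_k)$. It follows that
\[
x_k\le\tilde x_k:=\prod_{i\le k}(1-y_i^*/R_{i-1}),\qquad z_k\le\tilde z_k:=\prod_{i\le k}(1-d_i^*/R_{i-1}).
\]
Since $\tilde z_kw_k^Y=\tilde x_kw_k^D=R_k$, also $x\ge w^Y$ and $z\ge w^D$.

From now on, $x,\tilde x,w^Y$ refer to arm $a_Y$, and $z,\tilde z,w^D$ to arm $a_D$. Summing over subintervals shows that $\Psi^{a_Y,a_D}$ lies between $\sum_kz_k(x_{k-1}-x_k)$ and $\sum_kz_{k-1}(x_{k-1}-x_k)$. Both sums are nondecreasing in $z$ and, by summation by parts, nonincreasing in $x$. Therefore
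\begin{equation}\label{eq:fixed}
\sum_kw_k^D(\tilde x_{k-1}-\tilde x_k)\ \le\ \Psi^{a_Y,a_D}\ \le\ \sum_k\tilde z_{k-1}(w_{k-1}^Y-w_k^Y).
\end{equation}

Divide each interval into three parts. The upper bound in \eqref{eq:fixed} is attained by placing all events of arm $a_Y$ in the first part and all events of arm $a_D$ in the second. The lower bound is attained by the following placement:
\[
\begin{array}{l|ccc}
 &\text{first part}&\text{second part}&\text{third part}\\ \hline
\text{arm }a_D& Y& D& \\
\text{arm }a_Y& & Y& D
\end{array}
\]
Any pair of distributions on the subdivision that aggregates to completions is realized by a compatible model. To see this, use the construction of Appendix \ref{app:set}, drawing the censoring time given the interval and type of the event.

With three parts these pairs form a compact convex set. The risks are continuous on it because $R_K\ge r_K>0$. Hence each identified set is a closed interval.

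\subsection*{Step 4: optimizing over completions}
Since $R_k\le T_k$, we have $\tilde x\le\hat x$ and $\tilde z\le\hat z$. Equality holds when no censored individual in the relevant arm has an event. So \eqref{eq:fixed} gives
\[
\sum_kf_kw_k^D\ \le\ \Psi^{a_Y,a_D}\ \le\ 1-\sum_k\mu_kw_k^Y .
\]
The lower bound is attainable for every completion of arm $a_D$, and the upper bound for every completion of arm $a_Y$. Part (a) follows from \eqref{eq:Mcomp}.

For (b), in arm $a_D$ we have $\Psi^{a_D,a_D}=\sum_ky_k^*=1-R_K-\sum_kd_k^*$. This is smallest when no censored individual has an event, which is also the choice that attains the upper bound in (a). That gives the upper endpoint. For a given completion of arm $a_D$, the smallest contrast is $\sum_k(f_kw_k^D+d_k^*)+R_K-1$. By Step 1, its minimum is $M_1^D+r_K^{a_D}-1$.

For (c), given a completion of arm $a_Y$, the largest contrast is $1-\sum_k(\mu_kw_k^Y+y_k^*)$. Its maximum is $1-M_1^Y$. The smallest contrast is attained with the placement in the table. To compute it, put the observed events at the steps shown there. Use the bracket $[0,1]$ at those steps and $\{0\}$ at the others, and apply Theorem \ref{thm:dp}. \qed

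\section{Proof of hardness}
\label{app:hard}
We reduce from the NP-complete problem \textsc{Partition} \cite{Karp}: given positive integers $\pi_1,\dots,\pi_J$ with sum $2S$, decide whether some subset sums to $S$.

\subsection*{An inequality}
For $s,t\ge0$,
\begin{equation}\label{eq:phi}
\phi(s,t):=\frac{s(3+s)}{1+s}\cdot\frac{t}{1+t}\ \le\ \frac{9s+t}{8},
\end{equation}
with equality only at $(0,0)$ and $(1,3)$. Indeed, with $q=\sqrt s$,
\[
(1+3q)^2(1+q^2)-8q^2(3+q^2)=(q-1)^2(q^2+8q+1)\ge0,
\]
so $8s(3+s)/(1+s)\le(1+3q)^2$. By the Cauchy--Schwarz inequality, $t(1+3q)^2\le(t+9s)(1+t)$. These give \eqref{eq:phi}. For $t>0$, equality requires $q=1$ and $t=3q$. For $t=0$, it requires $s=0$.

\subsection*{The data}
Let $L_1\in\{1,\dots,J\}$ belong to $A_Y$. No events are observed in interval 1, and all censoring occurs in interval 1.

In arm 1 a fraction $1/7$ is censored. A fraction $2\pi_i/(7S)$ has $L_1=i$ and the competing event in interval 2, and a fraction $\pi_i/(7S)$ has $L_1=i$ and remains event-free.

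In arm 0 a fraction $3/5$ is censored, and a fraction $\pi_i/(5S)$ has $L_1=i$ and the competing event in interval 2.

\subsection*{The bound}
Take a compatible model. Consider the probability of being censored and, counterfactually, surviving interval 1 with $L_1=i$. Write it as $s_i\pi_i/(7S)$ in arm 1 and $t_i\pi_i/(5S)$ in arm 0. Let $\omega$ be the counterfactual probability of any event in interval 1 in arm 1. Then
\[
\omega+\sum_i\frac{s_i\pi_i}{7S}=\frac17,\qquad\sum_it_i\pi_i\le3S .
\]
In arm 1, the hazard of $Y_1$ is at most $\omega$. Survivors of interval 1 have $L_1=i$ with probability $(3+s_i)\pi_i/\{7S(1-\omega)\}$, and their hazard of $Y_2$ is then at most $s_i/(1+s_i)$. In arm 0, the probability of avoiding $D_2$ given $L_1=i$ is at most $t_i/(1+t_i)$.

Let $B\le1$ be the risk in interval 2 under $(a_Y,a_D)=(1,0)$, given no event in interval 1. Then
\[
\Psi^{1,0}\le\omega+(1-\omega)B\le\omega+\sum_i\frac{\pi_i}{7S}\,\phi(s_i,t_i)
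\le\omega+\frac98\Big(\frac17-\omega\Big)+\frac3{56}=\frac3{14}-\frac\omega8 .
\]
If $\Psi^{1,0}=3/14$, then $\omega=0$, every $s_i\in\{0,1\}$, and $\sum_is_i\pi_i=S$. So a partition exists.

Conversely, given a subset with sum $S$, take $(s_i,t_i)=(1,3)$ on it and $(0,0)$ elsewhere. Let all censored individuals have the event of interest in interval 2 in arm 1, and no event in arm 0. By Theorem \ref{thm:tv}(a) this is compatible, and it gives $\Psi^{1,0}=3/14$ and $\Psi^{0,0}=0$.

Both sharp upper bounds are attained, by compactness, and $\Psi^{0,0}\ge0$. So each is at least $3/14$ exactly when a partition exists. \qed

\section{Proof of the recursion}
\label{app:dp}
The identified set is a continuous image of $\I_0\times\I_1$, so it is a closed interval. By Appendix \ref{app:set}, the points of $\I_a$ are generated by the choices of $h_a(v)$ in the brackets. When $n^a(v)=0$, the conditional probability at $v$ is unrestricted and we identify it with $h_a(v)$.

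For any such choice, the updates in \eqref{eq:dp} give $P_a=x^a(v)z^a(v)$ and $Q=x^{a_Y}(v)z^{a_D}(v)$ at every history. The target is the sum of the terminal values. Choices in disjoint subtrees do not interact, so backward induction gives the two endpoints.

For the approximation, let $1/\delta$ be an integer. Restrict each $h_a(v)$ to a grid of mesh at most $\delta$ in its bracket, and round the three state variables up to multiples of $\delta$ after every step. Rounded states stay in the domain of the recursion. The rounded recursion takes $O(N\delta^{-5})$ operations.

Compare an exact trajectory with a rounded one whose controls differ by at most $\delta$. The error in $P_a$ grows by at most $2\delta$ per step, so it is at most $2N\delta$. When $n=n^a(v)>0$, we have $\lambda=h_a+(e^a(v)-h_an)/P_a$ with $P_a\ge n$. Its partial derivatives in $h_a$ and $P_a$ are bounded in absolute value by $1$ and $1/\nu$. So the error in $\lambda$ is at most $3N\delta/\nu$, which also holds when $n=0$. The error in $Q$ is then at most $4N^2\delta/\nu$.

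Summing over terminal histories, the two objectives differ by at most $6N^3\delta/\nu$. Every choice of controls is within $\delta$ of a grid choice, and every grid choice is admissible. The optimal values therefore differ by at most the same amount. It suffices to take $1/\delta=\lceil6N^3/(\nu\varepsilon)\rceil$. \qed

\end{document}
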